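\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\baselineskip=15pt

\title[The critical vanishing discount and viscosity limit]
{An elementary proof of the critical vanishing discount and viscosity limit for mechanical Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mitake, Ni, and Tran on the limit selected by a mechanical Hamilton--Jacobi equation on the torus when discount and viscosity vanish at the same rate.
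The upper bound comes from integrating the equation against a Gaussian.
The lower bound comes from an explicit classical subsolution that does not depend on the small parameter.
As in the original theorem, the potential is only of class $C^2$.
The proof uses no weak KAM theory, invariant manifolds, stochastic control, or eigenvalue asymptotics.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to prove the main theorem of Mitake, Ni, and Tran \cite{MNT} by elementary means.

For $n\ge1$ and $\ep>0$, consider the equation
\begin{equation}\label{eq:main}
    \ep v^\ep-\ep\Delta v^\ep+|Dv^\ep|^2=V
    \qquad\text{in }\T^n=\R^n/\Z^n.
\end{equation}
Our standing assumptions are those of \cite{MNT}: the potential $V\in C^2(\T^n)$ is nonnegative, its zero set consists of $m\geq 1$ points $x_1,\ldots,x_m$, called the wells, and each matrix $D^2V(x_i)$ is positive definite.
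As in that paper, $v^\ep\in C^2(\T^n)$ denotes the unique solution of \eqref{eq:main}.
Functions on $\T^n$ are identified with periodic functions on $\R^n$.
With the notation
\[
    A_i:=\left(\tfrac12D^2V(x_i)\right)^{1/2},
    \qquad
    \kappa_i:=\tr A_i,
\]
Taylor's formula reads
\begin{equation}\label{eq:taylor}
    V(x_i+y)=|A_iy|^2+o(|y|^2)\qquad\text{as }y\to0.
\end{equation}

We write
\[
    d(y,x):=\inf\int_0^T\left(\frac{|\dot\gamma(t)|^2}{4}+V(\gamma(t))\right)dt
\]
for the critical Ma\~n\'e potential.
The infimum runs over all $T>0$ and all absolutely continuous curves $\gamma:[0,T]\to\T^n$ from $y$ to $x$.
The selected limit is
\begin{equation}\label{eq:v-star}
    v^*(x):=\min_{1\le i\le m}\bigl\{\kappa_i+d(x_i,x)\bigr\}.
\end{equation}

We prove the following statement, which is \cite[Theorem~1.1]{MNT}.

\begin{thm}\label{thm:main}
Under the assumptions above,
\[
    \lim_{\ep\to0}\|v^\ep-v^*\|_{L^\infty(\T^n)}=0.
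\]
\end{thm}

\begin{rem}\label{rem:idea}
The main simplification is in the lower bound.
Suppose that $\phi\in C^2(\T^n)$ satisfies $|D\phi|^2<V$ away from the wells and $\phi<\Delta\phi$ at the wells.
Then $\phi$ is a subsolution of \eqref{eq:main} for every small $\ep$, so it lies below $v^\ep$.
It is therefore enough to approximate $v^*$ uniformly by such functions.
To do this, we make $v^*$ constant near each well, mollify, and add a small dent with Hessian $A_i$ at $x_i$.
Flattening erases the local structure of $v^*$, so we never need to know whether $v^*$ is smooth near a well or has a local minimum there.
\end{rem}

Two further known results come out of the same computations.

\begin{cor}\label{cor:main}
The following statements hold.
\begin{enumerate}
\item[{\rm(i)}] Let $\lambda_\ep>0$ satisfy $\lambda_\ep/\ep\to\eta\in(0,\infty)$ as $\ep\to0$.
Then the solutions of $\lambda_\ep u^\ep-\ep\Delta u^\ep+|Du^\ep|^2=V$ in $\T^n$ converge uniformly to
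\[
    v^\eta:=\min_{1\le i\le m}\left\{\frac{\kappa_i}{\eta}+d(x_i,\cdot)\right\}.
\]
\item[{\rm(ii)}] Let $\chi^\ep\in C^2(\T^n)$ and $c(\ep)\in\R$ solve the ergodic problem
\begin{equation}\label{eq:ergodic}
    -\ep\Delta\chi^\ep+|D\chi^\ep|^2=V+c(\ep)\qquad\text{in }\T^n.
\end{equation}
Then $c(\ep)/\ep\to-\min_i\kappa_i$ as $\ep\to0$.
\end{enumerate}
\end{cor}

Part (i) is in \cite[Corollary~1.2 and Remark~3]{MNT}.
Part (ii) is the harmonic approximation of the lowest eigenvalue of $-\ep^2\Delta+V$; see \cite{Simon,AIPSM}.
It is an input to the earlier proofs of Theorem~\ref{thm:main}, whereas here it is a by-product.

\begin{rem}\label{rem:earlier}
Selection by discount alone was established in \cite{DFIZ}, and the case where the viscosity is much smaller than the discount in \cite{WZ}.
Viscosity alone selects a limit when a single well minimizes $\kappa_i$ \cite{JKM,AIPSM}, but not in general \cite{LTY}.

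We know of two treatments of the critical regime.
In \cite{MNT}, the upper bound is obtained from a local barrier built from a matrix Riccati equation and a cutoff, or alternatively by stochastic control.
For the lower bound, the authors pass to a subsequential limit, which is a viscosity solution of $|Dv|^2=V$.
They then combine the asymptotics of $c(\ep)$, the $C^2$ regularity of the limit near its local minima (from the stable manifold theorem), the weak KAM representation formula, and a descent from well to well that ends at a local minimum.
Iturriaga and S\'anchez-Morgado \cite{ISM} extend the result to $C^3$ Tonelli Lagrangians whose Aubry set consists of finitely many hyperbolic equilibria or periodic orbits.
They keep these four ingredients and use stochastic control with exit time estimates for the local analysis.

The proof below is confined to the mechanical case, and it needs none of the four ingredients.
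It extracts no subsequences and uses no viscosity solution theory.
Beyond basic real analysis, the only result quoted is the Schauder regularity theorem for the Laplacian, applied at fixed $\ep$ in order to differentiate the equation.
\end{rem}

\begin{rem}\label{rem:credit}
The individual devices have precedents.
The reduction of the upper bound to the wells follows \cite{MNT}.
Lemma~\ref{lem:well} is the Hopf--Cole form of the classical Gaussian trial function estimate (see \cite{Simon} and \cite[Section~2]{LTY}), and the same Gaussian appears in the heuristics of \cite[Remark~1]{MNT}.
The bound on the Laplacian in Lemma~\ref{lem:gradient} is a standard semiconcavity-type estimate, also used in \cite{WZ}.
Smoothing a subsolution where it is strict is standard \cite{FS}, and truncations in the range of a function are familiar from Sard-type arguments in weak KAM theory; compare \cite{FFR,TY}.

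Closest to our Lemma~\ref{lem:barrier} are the truncated quadratics of \cite[Section~4.1]{MNT} and the smooth subsolution with prescribed Hessians of \cite[Lemma~6]{ISM}, which rests on \cite{Bernard}.
Both serve as test functions for limiting measures when the discount is $o(\ep)$.
Our contribution is to graft such quadratics onto a flattened copy of $v^*$, which produces a global barrier in the critical regime.
\end{rem}

\subsection*{Organization of the paper}
Section~\ref{sec:main} contains the two inequalities that make up Theorem~\ref{thm:main}.
Corollary~\ref{cor:main} is derived in Section~\ref{sec:cor}.
Appendix~\ref{app:known} supplies full proofs of the two standard estimates that we use.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We start from two standard estimates, proved in Lemmas~\ref{lem:gradient} and~\ref{lem:segment}.
First, there is a constant $K$, depending only on $n$ and $V$, such that
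\begin{equation}\label{eq:gradient}
    |Dv^\ep|^2\le V+K\ep\qquad\text{in }\T^n.
\end{equation}
Second, with $[x,x']$ denoting the line segment,
\begin{equation}\label{eq:segment}
    |v^*(x)-v^*(x')|\le|x-x'|\max_{[x,x']}\sqrt V
    \qquad\text{for }x,x'\in\R^n.
\end{equation}
In particular, $v^*$ and the functions $v^\ep$, $0<\ep<1$, have a common Lipschitz constant.
Theorem~\ref{thm:main} is the conjunction of Propositions~\ref{prop:upper} and~\ref{prop:lower}.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
As $\ep\to0$, $(v^\ep-v^*)_+\to0$ uniformly on $\T^n$.
\end{prop}

We first treat the wells.

\begin{lem}\label{lem:well}
Each well satisfies $\limsup_{\ep\to0}v^\ep(x_i)\le\kappa_i$.
\end{lem}

\begin{proof}
Let $g_\ep$ be the probability density on $\R^n$ proportional to $e^{-y\cdot A_iy/\ep}$, so that $\ep Dg_\ep=-2g_\ep A_iy$.
Evaluate \eqref{eq:main} at $x_i+y$, multiply by $g_\ep(y)$, and integrate the Laplacian by parts.
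Since $Dv^\ep$ is bounded, there is no contribution from infinity, and
\begin{equation}\label{eq:gauss}
\begin{aligned}
    \int_{\R^n}v^\ep(x_i+y)\,g_\ep\,dy
    &=\frac1\ep\int_{\R^n}\bigl(V+2A_iy\cdot Dv^\ep-|Dv^\ep|^2\bigr)g_\ep\,dy\\
    &\le\frac1\ep\int_{\R^n}\bigl(V(x_i+y)+|A_iy|^2\bigr)g_\ep\,dy\\
    &=\int_{\R^n}\left(\frac{V(x_i+\sqrt\ep z)}{\ep}+|A_iz|^2\right)g_1(z)\,dz.
\end{aligned}
\end{equation}
By the Lipschitz bound, the left side is $v^\ep(x_i)+O(\sqrt\ep)$.
Since $D^2V$ is bounded, $0\le V(x_i+y)\le C|y|^2$ on $\R^n$.
Hence, by \eqref{eq:taylor} and dominated convergence, the last integral tends to $2\int|A_iz|^2g_1\,dz$.
The covariance matrix of $g_1$ is $\frac12A_i^{-1}$, so this limit equals $\tr A_i=\kappa_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\gamma:[0,T]\to\T^n$ be an absolutely continuous curve from $x_i$ to $x$.
The inequality $p\cdot q\le|q|^2/4+|p|^2$ and \eqref{eq:gradient} give
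\[
    v^\ep(x)-v^\ep(x_i)
    =\int_0^TDv^\ep(\gamma)\cdot\dot\gamma\,dt
    \le\int_0^T\left(\frac{|\dot\gamma|^2}{4}+V(\gamma)\right)dt+K\ep T.
\]
Let $\ep\to0$, apply Lemma~\ref{lem:well}, and then take the infimum over $T$, $\gamma$, and $i$.
This shows that $(v^\ep-v^*)_+\to0$ pointwise.
These functions have a common Lipschitz constant, so the convergence is uniform.
\end{proof}

\subsection{Lower bound}

We now carry out the construction described in Remark~\ref{rem:idea}.
Put $C_*:=2m+2+\|v^*\|_{L^\infty}$.

\begin{lem}\label{lem:barrier}
For each $\delta\in(0,1)$, there is $\phi\in C^2(\T^n)$ such that $\|\phi-v^*\|_{L^\infty}\le C_*\delta$ and
\begin{equation}\label{eq:barrier}
    |D\phi|^2<V\quad\text{on }\{V>0\},
    \qquad
    \phi<\Delta\phi\quad\text{on }\{V=0\}.
\end{equation}
\end{lem}

\begin{proof}
We first flatten $v^*$.
For $s\ge0$, let $F(s)$ be the Lebesgue measure of
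\[
    [0,s]\setminus\bigcup_{i=1}^m\bigl(v^*(x_i)-\delta,\,v^*(x_i)+\delta\bigr),
\]
and set $u:=F\circ v^*$.
The function $F$ is $1$-Lipschitz, and $s-2m\delta\le F(s)\le s$.
Thus $u$ also satisfies \eqref{eq:segment}, $\|u-v^*\|_{L^\infty}\le2m\delta$, and $u(x_i)\le v^*(x_i)\le\kappa_i$.
Moreover, $u$ is constant near each well.
Fix $r\in(0,1/4)$ so small that the balls $B(x_i,2r)$ are disjoint in $\T^n$, $u$ is constant on each of them, and, by \eqref{eq:taylor},
\begin{equation}\label{eq:inside}
    (1-\delta)|A_iy|<\sqrt{V(x_i+y)}\qquad\text{for }0<|y|<r,\ 1\le i\le m.
\end{equation}

Next, let $f$ be the convolution of $u$ with a standard mollifier supported in $B(0,h)$, where $0<h<r$.
Then $f\equiv u(x_i)\le\kappa_i$ on $B(x_i,r)$, and \eqref{eq:segment} for $u$ gives $|Df(x)|\le\max_{\overline B(x,h)}\sqrt V$ for all $x$.
The function $\sqrt V$ is uniformly continuous and has a positive minimum outside the balls $B(x_i,r)$.
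We may therefore fix $h$ so small that $\|f-u\|_{L^\infty}\le\delta$ and
\begin{equation}\label{eq:outside}
    (1-\delta)|Df|<\sqrt V\qquad\text{on }\T^n\setminus\bigcup_{i=1}^mB(x_i,r).
\end{equation}

Finally, we add the dents.
Take $\sigma\in(0,\delta)$ such that all the ellipsoids $\{y\cdot A_iy\le\sigma\}$ lie in the open ball $B(0,r)$.
Define
\[
    \psi(x_i+y):=-\frac\sigma6\left(1-\frac{y\cdot A_iy}{\sigma}\right)_+^3
    \qquad\text{for }|y|<r,\ 1\le i\le m,
\]
and $\psi:=0$ elsewhere.
Then $\psi$ is of class $C^2$, it is compactly supported in $\bigcup_iB(x_i,r)$, and for $|y|<r$,
\[
    D\psi(x_i+y)=\left(1-\frac{y\cdot A_iy}{\sigma}\right)_+^2A_iy.
\]
In particular, $|D\psi(x_i+y)|\le|A_iy|$ and $\Delta\psi(x_i)=\kappa_i$.

Set $\phi:=(1-\delta)(f+\psi)$.
Since $\|f+\psi-v^*\|_{L^\infty}\le(2m+2)\delta$, we have $\|\phi-v^*\|_{L^\infty}\le C_*\delta$.
The first inequality in \eqref{eq:barrier} follows from \eqref{eq:inside} in the balls $B(x_i,r)$, where $Df=0$, and from \eqref{eq:outside} outside them, where $D\psi=0$.
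The second holds because
\[
    \phi(x_i)\le(1-\delta)\left(\kappa_i-\frac\sigma6\right)<(1-\delta)\kappa_i=\Delta\phi(x_i).
    \qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
As $\ep\to0$, $(v^*-v^\ep)_+\to0$ uniformly on $\T^n$.
\end{prop}

\begin{proof}
Fix $\delta\in(0,1)$ and take $\phi$ from Lemma~\ref{lem:barrier}.
By continuity, $V-|D\phi|^2\ge0$ on all of $\T^n$.
The compact set $\{\phi\ge\Delta\phi\}$ contains no well, so $V-|D\phi|^2$ is bounded below on it by a positive constant.
Consequently, for all sufficiently small $\ep$,
\begin{equation}\label{eq:subsolution}
    \ep(\phi-\Delta\phi)\le V-|D\phi|^2\qquad\text{in }\T^n.
\end{equation}
At a minimum point of $v^\ep-\phi$, we have $Dv^\ep=D\phi$ and $\Delta v^\ep\ge\Delta\phi$, and hence
\[
    \ep v^\ep=V-|Dv^\ep|^2+\ep\Delta v^\ep
    \ge V-|D\phi|^2+\ep\Delta\phi\ge\ep\phi.
\]
Therefore $v^\ep\ge\phi\ge v^*-C_*\delta$ on $\T^n$ for all small $\ep$.
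As $\delta$ is arbitrary, this proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Corollary \ref{cor:main}}\label{sec:cor}

\begin{proof}[Proof of {\rm(i)}]
Lemmas~\ref{lem:gradient} and~\ref{lem:segment} give \eqref{eq:gradient} for $u^\ep$ and \eqref{eq:segment} for $v^\eta$.
Inequality \eqref{eq:gauss} holds for $u^\ep$ with its left side multiplied by $\lambda_\ep/\ep$.
Thus $\limsup_{\ep\to0}u^\ep(x_i)\le\kappa_i/\eta$, and the proof of Proposition~\ref{prop:upper} gives $(u^\ep-v^\eta)_+\to0$ uniformly.

Since $v^\eta(x_i)\le\kappa_i/\eta$, the construction in Lemma~\ref{lem:barrier}, applied to $v^\eta$, yields $\phi\in C^2(\T^n)$ arbitrarily close to $v^\eta$ such that $|D\phi|^2<V$ on $\{V>0\}$ and $\eta\phi<\Delta\phi$ at the wells.
For small $\ep$, we then have $\lambda_\ep\phi-\ep\Delta\phi\le0$ on a fixed open neighborhood of the wells.
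Outside this neighborhood, $V-|D\phi|^2$ has a positive lower bound.
Hence $\lambda_\ep\phi-\ep\Delta\phi\le V-|D\phi|^2$ in $\T^n$ for small $\ep$, and evaluation at a minimum point of $u^\ep-\phi$ gives $u^\ep\ge\phi$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
The computation \eqref{eq:gauss}, applied to \eqref{eq:ergodic}, has $-c(\ep)/\ep$ as its left side.
So $\limsup_{\ep\to0}(-c(\ep)/\ep)\le\kappa_i$ for each $i$.
Conversely, take $\phi$ from Lemma~\ref{lem:barrier} and $\ep$ so small that \eqref{eq:subsolution} holds.
At a minimum point of $\chi^\ep-\phi$,
\[
    -c(\ep)\ge V-|D\phi|^2+\ep\Delta\phi\ge\ep\phi\ge\ep\Bigl(\min_i\kappa_i-C_*\delta\Bigr).
\]
Divide by $\ep$, and let first $\ep\to0$ and then $\delta\to0$.
\end{proof}

\appendix
\section{Some standard estimates}\label{app:known}

We use the following form of Schauder regularity \cite[Section~6.4]{GT}: if $v\in C^2(\T^n)$ and $\Delta v\in C^{k,1/2}(\T^n)$ for an integer $k\ge0$, then $v\in C^{k+2,1/2}(\T^n)$.

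\begin{lem}\label{lem:gradient}
Let $\lambda,\ep>0$, and let $v\in C^2(\T^n)$ solve $\lambda v-\ep\Delta v+|Dv|^2=V$.
Then $|Dv|^2\le V+K\ep$, where $K:=\bigl(\frac n2\|\Delta V\|_{L^\infty}\bigr)^{1/2}$.
\end{lem}

\begin{proof}
At a minimum point of $v$, the equation gives $\lambda v\ge V\geq 0$.
Thus $v\ge0$ and $|Dv|^2\le V+\ep w$, where $w:=\Delta v$.
It remains to show that $w\le K$.

Since $\ep w=\lambda v+|Dv|^2-V$, two applications of Schauder regularity give $v\in C^3$, and the same identity then gives $w\in C^2$.
Taking its Laplacian, we find
\[
    \lambda w-\ep\Delta w+2Dv\cdot Dw+2|D^2v|^2=\Delta V,
\]
where $|D^2v|$ is the Hilbert--Schmidt norm.
At a maximum point of $w$, we have $Dw=0$ and $\Delta w\le0$, and also $w\ge0$ because $w$ has mean zero.
At that point, therefore, $w^2\le n|D^2v|^2\le\frac n2\Delta V\le K^2$.
\end{proof}

\begin{lem}\label{lem:segment}
For any $a_1,\ldots,a_m\in\R$, inequality \eqref{eq:segment} holds with $v^*$ replaced by $\min_i\{a_i+d(x_i,\cdot)\}$.
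\end{lem}

\begin{proof}
Let $x\ne x'$ and $M:=\max_{[x,x']}\sqrt V$, which is positive because the zeros of $V$ are isolated.
Traversed at speed $2M$, the segment from $x$ to $x'$ has action at most $2M^2\cdot|x-x'|/(2M)=M|x-x'|$.
Appending it to curves from $x_i$ to $x$ gives $d(x_i,x')\le d(x_i,x)+M|x-x'|$.
Add $a_i$, minimize over $i$, and exchange $x$ and $x'$.
\end{proof}

\end{document}
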